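\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\io}{\iota}
\newcommand{\br}{\bar\rho}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\nes}{\operatorname{ne}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

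\begin{document}

\title{\Large\bf A fusion procedure for all matrix units\\ of the Brauer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the fusion procedure of Isaev, Molev and Ogievetsky from the primitive idempotents of the Brauer algebra to a complete system of matrix units. Each matrix unit is an explicit multiple of a value of a product of $R$-matrices attached to a Brauer diagram. No regularizing factors are needed, and the consecutive evaluations can be replaced by one limit in one variable. We also give a product formula with no limit at all, and a single rational function which yields all the matrix units. The formulas specialize to the centralizer algebras of the orthogonal and symplectic groups in every dimension. The fusion procedure extends to the matrix units of the Birman--Murakami--Wenzl algebra.
\end{abstract}

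\section{Introduction}\label{sec:int}

The fusion procedure of Jucys~\cite{j} and Cherednik~\cite{c} recovers the primitive idempotents of the symmetric group from a product of Yang $R$-matrices. This product may be singular at the point where it has to be evaluated. One can either restrict it first to a subspace on which it is regular, as in \cite{c} and \cite{n:yc}, or evaluate the variables one at a time, as in \cite{m}.

For the Brauer algebra $\Bc_n=\Bc_n(\om)$ two fusion functions are known. To treat them together, fix $\theta\in\{0,1\}$, put $\vk=\om/2-1$ and set
\begin{equation}\label{rho}
\rho_{ij}(z)=1-\frac{s_{ij}}{z}+\frac{\theta\,\ep_{ij}}{z-\vk},\qquad
\br_{ij}(z)=1-\frac{\ep_{ij}}{z}+\frac{\theta\,s_{ij}}{z-\vk},
\end{equation}
where $s_{ij}$ and $\ep_{ij}$ are the transposition and contraction diagrams. The functions are
\begin{equation}\label{old}
\Om(u_1,\dots,u_n)=\prod_{1\le i<j\le n}\br_{ij}(u_i+u_j)\prod_{1\le i<j\le n}\rho_{ij}(u_i-u_j),
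\end{equation}
with lexicographically ordered products. For $\theta=0$ the function is due to Nazarov~\cite{n:rt}. The primitive idempotents $E_T$ of $\Bc_n$ are labelled by updown tableaux $T$. Isaev and Molev~\cite{im} for $\theta=0$, and Isaev, Molev and Ogievetsky~\cite{imo} for $\theta=1$, proved that
\begin{equation}\label{oldev}
(u_1-c_1)^{p_1}\cdots(u_n-c_n)^{p_n}\,\Om(u_1,\dots,u_n)\big|_{u_1=c_1}\cdots\big|_{u_n=c_n}
\end{equation}
is an explicit nonzero multiple of $E_T$. Here the $c_i$ are the contents of $T$, and the integers $p_i$ compensate for the zeros and poles of $\Om$. Analogous results were later obtained for the Birman--Murakami--Wenzl algebra~\cite{imo:bmw}, its cyclotomic versions~\cite{cui} and the walled Brauer algebra~\cite{bo}.

All these theorems concern the diagonal matrix units. An explicit isomorphism of $\Bc_n$ with a sum of matrix algebras requires the matrix units $E_{TT'}$ for all pairs of updown tableaux of the same shape. Recursive constructions of these elements were given by Ram and Wenzl~\cite{rw} and by Beliakova and Blanchet~\cite{bb}; see also \cite{lr} and \cite{n:yo}.

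Our main result (Theorem~\ref{thm:main}) is a fusion procedure for all the $E_{TT'}$. To every Brauer diagram $d$ we attach a rational function $\Om_d$ of $n$ variables, one for each edge. For the identity diagram it is the function \eqref{old}, which has $n(n-1)$ factors; for every other diagram it has fewer. A pair $(T,T')$ determines a closed walk $S$ on Young diagrams, and matching each addition of a box with its removal gives a diagram $d(S)$. We prove that $\Om_{d(S)}$, restricted to an explicit affine subspace, is regular at the point $c(S)$ given by the contents, and that
\begin{equation}\label{intro}
E_{TT'}=\frac{\vp(S)}{\eta(S)\,\ga(T')}\;\Om_{d(S)}\big|_{c(S)},
\end{equation}
where the three constants are explicit products. The formula improves on \eqref{oldev} even for $T=T'$: the exponents $p_i$ disappear, and one limit in one variable may replace the $n$ evaluations. When $T=T'$ is a standard tableau we recover \cite[Corollary~2.6]{imo}; for $\theta=0$ that case goes back to \cite{n:rt}.

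Formula \eqref{intro} leaves two questions, which we settle in Sec.~\ref{sec:prod}. The first is whether a limit is needed at all. Theorem~\ref{thm:nolim} gives every $E_{TT'}$ by a product of at most $n(n-1)$ binomials with explicit finite coefficients. The second is whether one function can serve all pairs $(T,T')$, as \eqref{old} serves all $T$. Theorem~\ref{thm:univ} provides such a function.

In Sec.~\ref{sec:ten} we show that the product formula gives matrix units for the centralizer algebras of ${\rm O}_N$ and ${\rm Sp}_N$ for all $N$ and $n$; the tensor space results of \cite{imo} assume $N\ge 2n+1$ and $N\ge 2n$, respectively. In Sec.~\ref{sec:bmw} we prove \eqref{intro} for the Birman--Murakami--Wenzl algebra.

\section{Fusion procedure}\label{sec:fus}

We work over $K=\CC(\om)$. The algebra $\Bc_n$ has a basis of $n$-diagrams, that is, perfect matchings of two rows of $n$ dots. Diagrams are multiplied by stacking, each closed loop being replaced by the factor $\om$. We write $s_i=s_{i,i+1}$ and $\ep_i=\ep_{i,i+1}$, and denote by $*$ the anti-automorphism which interchanges the two rows. We set $\Bc_0=K$.

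For a box $\al=(i,j)$ in row $i$ and column $j$ put $\si(\al)=j-i$ and $c(\al)=c_\circ+\si(\al)$, where $c_\circ=(\om-1)/2$. An \emph{updown tableau} $T=(\La_1,\dots,\La_n)$ of shape $\La_n$ is a walk on Young diagrams which starts at $\La_0=\varnothing$ and adds or removes one box at each step. Its $r$-th \emph{content} $c_r$ is $c(\al)$ if step $r$ adds $\al$, and $-c(\al)$ if it removes $\al$.

We recall some facts from \cite{lr}, \cite{n:yo} and \cite{w}. The commuting Jucys--Murphy elements $x_r=c_\circ+\sum_{i<r}(s_{ir}-\ep_{ir})$ satisfy
\begin{equation}\label{jm}
x_is_i=s_ix_{i+1}+\ep_i-1,\qquad \ep_i(x_i+x_{i+1})=(x_i+x_{i+1})\,\ep_i=0,
\end{equation}
and $s_i$ commutes with $x_i+x_{i+1}$ and with $x_r$ for $r\ne i,i+1$. The $E_T$ are orthogonal idempotents with sum $1$. They are polynomials in the $x_r$, and $E_T\Bc_nE_T=KE_T$. In any module, $E_T$ is the projection onto the joint eigenspace $x_r=c_r$, $r=1,\dots,n$. An idempotent $E_U\in\Bc_{n-1}$ is the sum of the $E_T$ over the tableaux $T$ extending $U$. Let $\tr$ be the trace on $\Bc_n$ given by joining each top dot to the dot below it. For $T$ of shape $\la$ we have
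\begin{equation}\label{trace}
\tr E_T=P(\la)/H(\la),
\end{equation}
where $H(\la)$ is the product of the hook lengths and $P(\la)$ is the polynomial of \cite{ek},
\[
P(\la)=\prod_{(i,j)\in\la,\ i\le j}(\om+\la_i+\la_j-i-j)\prod_{(i,j)\in\la,\ i>j}(\om-\la'_i-\la'_j+i+j-2).
\]

Number the dots of an $n$-diagram clockwise by $1,\dots,2n$, starting at the top left. The edges become \emph{arcs} $(a,b)$ with $a<b$. Attaching $2n$-diagrams to these dots makes $\Bc_n$ a left $\Bc_{2n}$-module, on which the subalgebra $\Bc_n\subset\Bc_{2n}$ acts by left multiplication. Let $\io_p:\Bc_{n-1}\to\Bc_n$ insert a new arc $(p,p+1)$, and let $\pi_p:\Bc_n\to\Bc_{n-1}$ join the dots $p$ and $p+1$. Then $\io_n$ is the usual embedding and $\tr=\pi_1\cdots\pi_n$. The diagrams show that
\begin{gather}
\pi_{p+1}\io_p=1,\qquad s_{p+1}\io_p=s_p\io_{p+1},\qquad \ep_{p+1}\io_p=\io_{p+1},\qquad \ep_p\io_{p+1}=\io_p,\label{cup}\\
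x_r\io_p=\io_px_r\ \ (r<p),\qquad (x_p+x_{p+1})\,\io_p=0,\qquad x_{r+2}\io_p=\io_px_r\ \ (r\ge p).\label{cupx}
\end{gather}

Set $R_i(z)=s_i\rho_{i,i+1}(z)$ and $f(z)=1-z^{-2}$. The Yang--Baxter and unitarity relations read
\begin{equation}\label{ybe}
R_i(z)R_{i+1}(z+z')R_i(z')=R_{i+1}(z')R_i(z+z')R_{i+1}(z),\qquad R_i(z)R_i(-z)=f(z).
\end{equation}
Let $y=(y_1,\dots,y_{2n})$. As in \cite{llt}, there are well-defined functions $R_w(y)$, $w\in\Sym_{2n}$, equal to $1$ for the identity permutation and satisfying $R_w(y)=R_i(y_i-y_{i+1})R_{s_iw}(s_iy)$ whenever $s_iw$ is shorter than $w$.

Let $d$ be a diagram with arcs $(a_k,b_k)$, where $b_1<\dots<b_n$. Define $w_d\in\Sym_{2n}$ by $w_d(2k-1)=a_k$ and $w_d(2k)=b_k$. Then $d=w_dd_0$, where $d_0$ has the arcs $(2k-1,2k)$. Let $L_d$ be the subspace given by $y_a+y_b=0$ for all arcs $(a,b)$ of $d$. We define a rational function on $L_d$ with values in $\Bc_n$ by
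\begin{equation}\label{omd}
\Om_d(y)=R_{w_d}(y)\,d_0 .
\end{equation}
One may think of pairs of particles with opposite rapidities emitted by a boundary, as in \cite{gz}.

Two arcs $(a,b)$, $(a',b')$ \emph{cross} if $a<a'<b<b'$ and are \emph{nested} if $a<a'<b'<b$; in either case they \emph{overlap}. A crossing pair contributes to \eqref{omd} one factor, with the argument $y_a+y_{a'}$. A nested pair contributes two, with the arguments $y_a\pm y_{a'}$. Other pairs contribute none. Thus the number of factors is
\[
\ell(d)=\cro(d)+2\nes(d)\le n(n-1),
\]
where $\cro$ and $\nes$ count the crossing and nested pairs. Equality holds only for the identity diagram.

\begin{lem}\label{lem:exch}
If $(i,i+1)$ is not an arc of $d$, then $\ell(s_id)=\ell(d)\pm1$, and on $L_d$ we have
\begin{equation}\label{exch}
R_i(y_i-y_{i+1})\,\Om_{s_id}(s_iy)=
\begin{cases}\Om_d(y)&\text{if }\ell(s_id)<\ell(d),\\
f(y_i-y_{i+1})\,\Om_d(y)&\text{if }\ell(s_id)>\ell(d).\end{cases}
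\end{equation}
\end{lem}

\begin{proof}
The second case follows from the first by unitarity. Unless $i$ and $i+1$ are both right ends of arcs, we have $w_{s_id}=s_iw_d$ and there is nothing to prove. Let $i=b_k$ and $i+1=b_{k+1}$. These two arcs are nested in one of the diagrams $d$, $s_id$ and cross in the other, while the other pairs are unaffected. Suppose they are nested in $d$. Let $w$ be the permutation which agrees with $w_d$ outside $\{2k-1,\dots,2k+2\}$ and increases on this set. Then
\[
w_d=w\,s_{2k-1}s_{2k},\qquad w_{s_id}=w\,s_{2k},\qquad s_iw_{s_id}=w\,s_{2k+1}s_{2k},
\]
and the lengths add in the products on the right. With $u=y_{a_{k+1}}$ and $u'=y_{a_k}$, the two sides of \eqref{exch} are $R_w(y)R_{2k\pm1}(u-u')R_{2k}(u+u')\,d_0$. They coincide because on matchings of four dots $s_1$ acts as $s_3$ and $\ep_1$ acts as $\ep_3$.
\end{proof}

If $d\ne d_0$, then any left descent $i$ of $w_d$ is a left end of an arc and satisfies $\ell(s_id)<\ell(d)$. Since $(R_i(z)v)^*=R_{2n-i}(z)v^*$ for $v\in\Bc_n$, induction on $\ell(d)$ gives
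\begin{equation}\label{mirror}
\Om_d(y)^*=\Om_{d^*}(-y_{2n},\dots,-y_1).
\end{equation}

Introduce maps $\Bc_{n-1}\to\Bc_n$, depending on $u$ and $y_1,\dots,y_{p-1}$, by
\begin{equation}\label{Y}
Y_p(u)=R_{p-1}(y_{p-1}-u)\cdots R_1(y_1-u)\,R_p(y_{p-1}+u)\cdots R_2(y_1+u)\,\io_1 .
\end{equation}
They satisfy $Y_{p+1}(u)=R_p(y_p-u)R_{p+1}(y_p+u)Y_p(u)$. Suppose that $d=\io_pd^-$. For $y\in L_d$ put $u=y_p$, and obtain $y^-$ by deleting $y_p$ and $y_{p+1}$. Then
\begin{equation}\label{insert}
Y_p(u)\,\Om_{d^-}(y^-)=\prod_{(a,b)\in d,\ b<p}f(u-y_a)f(u-y_b)\cdot\Om_d(y).
\end{equation}
For $p=1$ this holds by definition. Now move the short arc to the right past one dot at a time, applying \eqref{exch} twice. Passing a left end raises $\ell$ twice. Passing a right end lowers it twice and produces the two scalar factors.

By \eqref{cup} we have $R_{p+1}(z)\,\io_p=s_p\,\br_{p,p+1}(z)\,\io_{p+1}$, so the recurrence for $Y_p$ gives
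\begin{equation}\label{Yrho}
Y_p(u)=\rho_{p-1,p}(y_{p-1}-u)\cdots\rho_{1p}(y_1-u)\,\br_{1p}(y_1+u)\cdots\br_{p-1,p}(y_{p-1}+u)\,\io_p .
\end{equation}
The function \eqref{old} is the product over $p=2,\dots,n$ of the $*$-images of the elements preceding $\io_p$ here, with $y_i=u_i$ and $u=u_p$; see \cite[Lemma~3.5]{im} and \cite[Sec.~2]{imo}. Hence, by \eqref{insert} and \eqref{mirror}, it coincides with $\Om_d$ for the identity diagram.

We will use the key identity of those papers, \cite[Lemma~3.6]{im} for $\theta=0$ and \cite[Lemma~2.3]{imo} for $\theta=1$. After applying $*$ and \eqref{Yrho}, it says the following. If $U$ has the contents $c_1,\dots,c_{p-1}$ and $E_Uv=v$, then for $y_i=c_i$
\begin{equation}\label{key}
Y_p(u)\,v=(u-c_\circ)\prod_{i=1}^{p-1}f(u-c_i)\,\Big(\frac{u+x_p-\vk}{u+c_\circ-\vk}\Big)^{\theta}\frac1{u-x_p}\,\io_pv .
\end{equation}

A \emph{closed walk} is an updown tableau $S$ of length $2n$ and shape $\varnothing$. Its sequence of contents is denoted by $c(S)$. Given tableaux $T,T'$ of length $n$ and of the same shape, let $S=[T,T']$ follow $T$ and then retrace $T'$ backwards. Joining each step which adds a box to the next step which removes the same box, we get a diagram $d(S)$ whose arcs are labelled by boxes. Overlapping arcs carry distinct boxes of one Young diagram. If these boxes are comparable in the componentwise order, the arcs are nested, and the arc of the larger box is inside.

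Define an affine subspace $L_S\subset L_{d(S)}$ as follows. For every three mutually nested arcs labelled by boxes of the form $(i,j)$, $(i,j+1)$, $(i+1,j+1)$, impose the equation $y_{a'}=y_a+1$, where $a$ and $a'$ are the left ends of the first two. The subspace $L_S$ contains the line through $c(S)$ given by
\begin{equation}\label{line}
y_a=-y_b=c(\al)+i\,t\qquad\text{for each arc $(a,b)$ with the box $\al=(i,j)$.}
\end{equation}
No argument of a factor of $\Om_{d(S)}$ is identically $0$ or $\vk$ on this line. So $\Om_{d(S)}$ can be restricted to the line and to $L_S$.

We need three constants. Set
\begin{equation}\label{const}
\eta(S)=\prod_{\text{arcs}}\Big(\frac{\om+4\si(\al)}{\om+2\si(\al)}\Big)^{\theta},\qquad
\ga(T)=\prod_{\La_r\supset\La_{r-1}}\frac{H(\La_r)}{H(\La_{r-1})}\prod_{\La_r\subset\La_{r-1}}\frac{P(\La_{r-1})}{P(\La_r)},
\end{equation}
where $\al$ is the box of the arc and $r$ runs over the steps of $T$. Finally,
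\begin{equation}\label{phi}
\vp(S)=\prod f\big(\si(\al)-\si(\al')\big),
\end{equation}
taken over the crossing pairs $a<a'<b<b'$ such that the box $\al$ of $(a,b)$ lies in a lower row than the box $\al'$ of $(a',b')$. These boxes are incomparable, so $|\si(\al)-\si(\al')|\ge2$ and $\vp(S)\ne0$.

\begin{thm}\label{thm:main}
For every closed walk $S=[T,T']$, the restriction of $\Om_{d(S)}$ to $L_S$ is regular at $c(S)$. If $v_S$ denotes its value there, then the elements
\[
E_{TT'}=\frac{\vp(S)}{\eta(S)\,\ga(T')}\,v_S
\]
do not depend on $\theta$ and form a complete system of matrix units of $\Bc_n$:
\[
E_{TT}=E_T,\qquad E_{TT'}E_{UU'}=\delta_{T'U}\,E_{TU'}.
\]
\end{thm}

\begin{proof}
We use two operations on closed walks. Call $i$ \emph{admissible} for $S$ if the steps $i$ and $i+1$ involve different boxes and can be performed in the opposite order. Denote the new walk by $s_iS$. The two boxes are distinct corners of one Young diagram, so
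\begin{equation}\label{adm}
c_i-c_{i+1}\notin\{0,\pm1,\pm\vk\},\qquad c_i+c_{i+1}\ne0 .
\end{equation}
Clearly $d(s_iS)=s_id(S)$ and $c(s_iS)=s_ic(S)$. Only two arcs change their mutual position, and their boxes are incomparable. Therefore $L_{s_iS}=s_iL_S$.

Call $p$ a \emph{peak} of $S$ if step $p$ adds a box and step $p+1$ removes it. Deleting these steps gives a walk $S^-$ with $d(S)=\io_pd(S^-)$. The variable $u=y_p$ does not occur in the equations imposed on $L_{d(S)}$. So $L_S$ is the product of the $u$-line and a subspace $L'\subset L_{S^-}$, which contains the line \eqref{line} for $S^-$.

\begin{lem}\label{lem:reg}
The restriction of $\Om_{d(S)}$ to $L_S$ is regular at $c(S)$, and $E_Sv_S=v_S$. If $p$ is a peak with $\La_{p-1}=\mu$ and $\La_p=\la=\mu\cup\al$, then
\begin{equation}\label{peak}
v_S=\frac{\eta(S)}{\eta(S^-)}\,\frac{H(\la)}{H(\mu)}\,E_{(\La_1,\dots,\La_p)}\,\io_p\,v_{S^-}.
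\end{equation}
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.

Let $i$ be admissible, $z=c_i-c_{i+1}$, and let $v$ be fixed by $E_{s_iS}$. By \eqref{jm} and \eqref{adm} we have $\ep_iv=0$ and
\begin{equation}\label{swap}
x_i\,(s_i-z^{-1})\,v=(c_is_i-1-c_{i+1}z^{-1})\,v=c_i\,(s_i-z^{-1})\,v .
\end{equation}
Hence $R_i(z)v$ is fixed by $E_S$. In view of \eqref{exch} and \eqref{adm}, the first sentence of the lemma holds for $S$ if and only if it holds for $s_iS$.

Let the first removal in $S$ be step $k+1$, taking $\la$ to $\mu=\la\setminus\al$. Any two standard tableaux of shape $\la$ are connected by admissible transpositions. We may therefore assume that the first $k-1$ steps fill $\mu$ row by row and that $k$ is a peak. By \eqref{insert}, on $L_S$ we have $\Om_{d(S)}=Y_k(u)\,\Om^-$, where $\Om^-$ is the restriction of $\Om_{d(S^-)}$ to $L'$. It is regular at $c(S^-)$ by the induction hypothesis.

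The only factors of \eqref{Y} which are singular at $c(S)$ are the $R_j(y_j-u)$ with $c_j=c(\al)$. We remove these singularities by the device used for the symmetric group in \cite{n:yc}. For such $j$, the box added at step $j$ lies above $\al$ on the same diagonal, and step $j+1$ adds its right neighbour. These boxes form the top row of a $2\times2$ square in $\la$. So their arcs are nested and $y_{j+1}=y_j+1$ on $L'$. The element $e_j=R_j(-1)/2$ is an idempotent, and \eqref{exch} gives $\Om^-=e_j\Om^-$. By \eqref{ybe},
\[
G_i(z):=R_{i+1}(z+1)\,R_i(z)\,e_{i+1}=e_i\,R_{i+1}(z)\,R_i(z+1).
\]
Thus $e_iG_i(z)=G_i(z)$. Moreover, $G_i(z)$ is regular at $z=0$, since its residue is $-R_{i+1}(1)e_{i+1}=0$.

Apply the factors of \eqref{Y} to $\Om^-$ from right to left. The vector $\io_1\Om^-$ is fixed by $e_{j+2}$, which commutes with $R_2,\dots,R_j$. The next two factors therefore act as $G_{j+1}(y_j+u)$ and produce a vector fixed by $e_{j+1}$. This idempotent commutes with $R_{j+3},\dots,R_k$ and $R_1,\dots,R_{j-1}$. Hence $R_{j+1}(y_{j+1}-u)R_j(y_j-u)$ may be replaced by $G_j(y_j-u)$. The pairs $\{j,j+1\}$ are disjoint, and after all the replacements every factor is regular. This proves regularity for all closed walks of length $2n$.

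Now let $p$ be any peak of any such walk. We may calculate $v_S$ by setting first $y^-=c(S^-)$ and then $u=c(\al)$. The scalars in \eqref{insert} cancel those factors $f(u-c_i)$ in \eqref{key} which belong to arcs ending before $p$. So $v_S$ is the value at $u=c(\al)$ of
\[
(u-c_\circ)\prod_{\be\in\mu}f\big(u-c(\be)\big)\cdot\Big(\frac{u+x_p-\vk}{u+c_\circ-\vk}\Big)^{\theta}\frac1{u-x_p}\,\io_pv_{S^-}.
\]
The scalar function in front equals
\begin{equation}\label{hook}
\prod_{\be\text{ addable to }\mu}\big(u-c(\be)\big)\prod_{\be\text{ removable from }\mu}\big(u-c(\be)\big)^{-1}.
\end{equation}
It has a simple zero at $c(\al)$ with derivative $H(\la)/H(\mu)$; see \cite{m} or \cite[Proposition~3.3]{im}. Hence only the component of $\io_pv_{S^-}$ with $x_p=c(\al)$ survives, and we get \eqref{peak}. By \eqref{cupx}, the right hand side of \eqref{peak} is fixed by $E_S$. This gives $E_Sv_S=v_S$ for walks with a peak, and so for all walks.
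\end{proof}

Put $w_S=\vp(S)\,\eta(S)^{-1}v_S$. Suppose that $i$ is admissible, that the steps $i$ and $i+1$ both add boxes, and that the box of step $i$ is the lower one. Then
\begin{equation}\label{local}
w_S=R_i(c_i-c_{i+1})\,w_{s_iS}.
\end{equation}
Indeed, if the two arcs are nested in $d(S)$, then $\vp(S)=\vp(s_iS)$ and the first case of \eqref{exch} applies. If they cross, then $\vp(S)=f(c_i-c_{i+1})\vp(s_iS)$ and the second case applies. Note also that deleting a peak does not change $\vp$.

Let $T^\la$ be the standard tableau which fills $\la$ row by row. Suppose that $\la=\mu\cup\al$ has $k$ boxes and that $\al$ is the $m$-th box of $T^\la$. Write $\si=\si(\al)$, and let $\si_1,\dots,\si_{k-1}$ be the corresponding numbers for the successive boxes of $T^\mu$. Let $E\in\Bc_k$ be the idempotent of the tableau $T^\mu$ followed by $\al$. Define
\begin{equation}\label{X}
X_{\mu\la}=R_{k-1}(\si_{k-1}-\si)\cdots R_m(\si_m-\si),\qquad
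X_{\la\mu}=\frac{H(\la)}{H(\mu)}\,X_{\mu\la}^{-1}\,E\,\io_k .
\end{equation}
Given $S$, put $X_r=X_{\La_{r-1}\La_r}$, and let $S^{(r)}$ be the closed walk obtained by replacing the first $r$ steps of $S$ with $T^{\La_r}$. Then
\begin{equation}\label{step}
w_{S^{(r-1)}}=X_r\,w_{S^{(r)}}.
\end{equation}
If step $r$ adds a box, this is \eqref{local} applied $k-m$ times. If it removes a box, the same transpositions create a peak at $k$ in $S^{(r-1)}$, and we apply \eqref{peak}. Since $\ep_i$ acts as zero in \eqref{local}, these relations show that $w_S$ does not depend on $\theta$.

Write $w_{TT'}=w_S$. Lemma~\ref{lem:reg} gives $E_Tw_{TT'}=w_{TT'}$. By \eqref{mirror} we have $v_{[T,T']}^*=v_{[T',T]}$, and so
\begin{equation}\label{peirce}
w_{TT'}\in E_T\Bc_nE_{T'}.
\end{equation}

\begin{lem}\label{lem:diag}
We have $w_{TT}=\ga(T)E_T$.
\end{lem}

\begin{proof}
Let $U$ consist of the first $n-1$ steps of $T$, and use induction. If the last step takes $\mu$ to $\la=\mu\cup\al$, then $n$ is a peak of $S=[T,T]$, and the claim follows from \eqref{peak} and $E_TE_U=E_T$.

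Suppose that the last step takes $\la$ to $\mu$, and let $k=|\la|$. With $A=X_1\cdots X_{n-1}$ and $w=w_{S^{(n+1)}}$, relation \eqref{step} gives
\[
w_{UU}=Aw,\qquad w_{TT}=\frac{H(\la)}{H(\mu)}\,A\,X_{\mu\la}^{-1}E\,\io_kX_{\mu\la}\,w .
\]
The operator $A$ turns the first $k$ dots into $n-1$ dots and leaves the others alone, so $\pi_nA=A\,\pi_{k+1}$. Also, $\pi_{k+1}$ commutes with $\Bc_k$, $\pi_{k+1}\io_k=1$, and $E$ fixes $X_{\mu\la}w=w_{S^{(n)}}$. Hence
\[
\pi_nw_{TT}=\frac{H(\la)}{H(\mu)}\,w_{UU}.
\]
By \eqref{peirce}, $w_{TT}$ is a multiple of $E_T$. Taking traces and using \eqref{trace}, we find that the coefficient is $\ga(U)P(\la)/P(\mu)=\ga(T)$.
\end{proof}

To complete the proof of the theorem we use a factorization of the kind found in \cite{bb}. Let $\la$ be the shape of $T$ and $T'$, and $k=|\la|$. The operator $A_T=X_1\cdots X_n$ is a linear combination of diagrams with $n$ top and $k$ bottom dots, and it depends only on $T$. The element $B_{T'}=w_{S^{(n)}}$ is a linear combination of diagrams with $k$ top and $n$ bottom dots. It depends only on $T'$ and satisfies $E_{T^\la}B_{T'}=B_{T'}$. By \eqref{step}, $w_{TT'}=A_TB_{T'}$.

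The product $B_{T'}A_{T'}E_{T^\la}$ lies in $E_{T^\la}\Bc_kE_{T^\la}$, so it equals $g\,E_{T^\la}$ for a scalar $g$ depending only on $T'$. Therefore
\[
w_{TT'}\,w_{T'U'}=A_T\,B_{T'}A_{T'}E_{T^\la}\,B_{U'}=g\,w_{TU'}.
\]
Taking $T=T'=U'$ shows that $g=\ga(T')$. Finally, $w_{TT'}w_{UU'}=0$ for $T'\ne U$ by \eqref{peirce}.
\end{proof}

\begin{example}
(i) If $T=T'$ is a standard tableau of shape $\la$, then $d(S)$ is the identity diagram, $\vp(S)=1$ and $\ga(T)=H(\la)$. The value of \eqref{old} is thus $\eta(S)H(\la)E_T$, in agreement with \cite[Corollary~2.6]{imo}.

(ii) Let $T=((1),(1^2),(1))$ and $U=((1),\varnothing,(1))$. The diagrams of the walks $[T,T]$, $[T,U]$, $[U,T]$, $[U,U]$ are $\ep_2$, $\ep_2\ep_1$, $\ep_1\ep_2$, $\ep_1$. In terms of the function \eqref{old} for $n=2$, the corresponding functions are
\[
\Om(y_1,y_2)\,\ep_2\,\Om(y_1,y_4),\qquad \Om(y_1,y_2)\,\ep_2\ep_1,\qquad \ep_1\ep_2\,\Om(y_3,y_4),\qquad \ep_1 .
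\]
For $\theta=0$ we have $\Om(c_\circ,c_\circ-1)=1-s_1$. Since $\ga(T)=2(\om-1)$ and $\ga(U)=\om$,
\[
E_{TT}=\frac{(1-s_1)\ep_2(1-s_1)}{2(\om-1)},\quad E_{TU}=\frac{(1-s_1)\ep_2\ep_1}{\om},\quad
E_{UT}=\frac{\ep_1\ep_2(1-s_1)}{2(\om-1)},\quad E_{UU}=\frac{\ep_1}{\om}.
\]
\end{example}

\begin{cor}\label{cor:consec}
The element $v_S$ is the limit of $\Om_{d(S)}$ along the line \eqref{line} as $t\to0$. It is also the result of the consecutive evaluations $y_a=c_a$ of $\Om_{d(S)}$, where $a$ runs over the left ends of the arcs in increasing order.
\end{cor}

\begin{proof}
The first claim is immediate from the theorem. For the second, let $(a,b)$ be the arc with the largest left end. The steps between $a$ and $b$ remove other boxes, so admissible transpositions move step $a$ to a peak at $b-1$. Let $S^-$ be obtained by deleting this peak. By \eqref{exch} and \eqref{insert}, $\Om_{d(S)}=Z\,\Om_{d(S^-)}$, where the operator $Z$ is regular at $c(S^-)$ for generic $y_a$. By induction, the first $n-1$ evaluations give $Zv_{S^-}$. This is also what the restriction of $\Om_{d(S)}$ to $L_S$ gives on the line through $c(S)$ along which only $y_a=-y_b$ varies. Its value at $y_a=c_a$ is $v_S$.
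\end{proof}

\begin{remark}
Each $s_i$ changes $\ell$ by at most one. So for $\theta=0$ the diagram $d=d(S)$ occurs in $v_S$ with coefficient $1$, and all other diagrams which occur have smaller $\ell$. In particular, $E_{TT'}$ cannot be obtained from $d_0$, even as a limit, by applying fewer than $\ell(d)$ factors of the form $a+b\,s_i$. In this sense the number of factors in Theorem~\ref{thm:main} is minimal.
\end{remark}

\section{Product formulas}\label{sec:prod}

Throughout this section $\theta=0$, so that $R_i(z)=s_i-z^{-1}$ is a binomial. We begin by removing the limit from Theorem~\ref{thm:main}.

Choose a sign $\tau$. Order the boxes row by row if $\tau=1$ and column by column if $\tau=-1$. Let $\vp_\tau(S)$ be the product \eqref{phi} over those crossing pairs in which $\al$ follows $\al'$ in this order; thus $\vp_1=\vp$. For $\la=\mu\cup\al$ define $k$, $m$, $\si$, $\si_j$ and $X_{\mu\la}$ as in \eqref{X}, using the chosen order. Put $Z_{\mu\la}=X_{\mu\la}$ and
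\begin{equation}\label{Z}
Z_{\la\mu}=R_{m-1}(\si_{m-1}-\si)\cdots R_1(\si_1-\si)\;R_k(\om-1+\si_{k-1}+\si)\cdots R_2(\om-1+\si_1+\si)\,\io_1 .
\end{equation}
If $\si_j=\si$ here, then $j+1<m$ and $\si_{j+1}=\si+\tau$. The undefined product of these two factors is to be read as
\begin{equation}\label{rule}
R_{j+1}(\tau)\,R_j(0):=\tfrac12\,(1+\tau s_j)\,(s_{j+1}-2\tau)\,s_j .
\end{equation}

\begin{thm}\label{thm:nolim}
For $S=[T,T']=(\La_1,\dots,\La_{2n})$ and either sign $\tau$ we have
\[
E_{TT'}=\frac{\vp(S)}{\vp_\tau(S)\,\ga(T')}\,Z_{\La_0\La_1}Z_{\La_1\La_2}\cdots Z_{\La_{2n-1}\La_{2n}}\cdot1,\qquad 1\in\Bc_0.
\]
For at least one sign, the product contains at most $n(n-1)$ binomials.
\end{thm}

\begin{proof}
Put $w^\tau_S=\vp_\tau(S)v_S$ and define the walks $S^{(r)}$ using the chosen order. The proofs of \eqref{local} and \eqref{step} apply to $w^\tau_S$, with ``lower'' replaced by ``later''. It remains to show that, when step $r$ removes a box $\al$, the operators $X_{\la\mu}$ and $Z_{\la\mu}$ agree on $w=w^\tau_{S^{(r)}}$.

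By \eqref{key} and \eqref{hook}, $X_{\mu\la}X_{\la\mu}w$ is the value of $Y_k(u)w$ at $u=c(\al)$, where $y_j=c_\circ+\si_j$. The leftmost $k-m$ factors of \eqref{Y} become $X_{\mu\la}$. The others become the factors of \eqref{Z}, apart from the singular pairs.

Let $\si_j=\si$. Interchanging the contents $c_j$ and $c_{j+1}=c_j+\tau$ of $S^{(r)}$ does not give the contents of a tableau, so the calculation \eqref{swap} shows that $s_jw=\tau w$. If $s_{i+1}v=\tau v$, then
\begin{equation}\label{pair}
R_{i+1}(z+\tau)\,R_i(z)\,v=s_{i+1}s_i\,v-\frac{s_i+\tau}{z+\tau}\,v,
\end{equation}
and $s_i$ acts on this vector as $\tau$. Following the factors of \eqref{Y} as in the proof of Lemma~\ref{lem:reg}, we see that the singular pair is applied to a vector on which $s_{j+1}$ acts as $\tau$. By \eqref{pair}, its value at $z=0$ on such vectors is $s_{j+1}s_j-\tau s_j-1$, which agrees there with \eqref{rule}.

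Now count the binomials; the rule \eqref{rule} does not change their number. Each overlapping pair of arcs contributes one factor containing $\om$. Of the two arcs, consider the one whose box is later in the order. The pair contributes one more factor if this arc starts first, and one more if it ends first. So a nested pair contributes two factors. A crossing pair contributes three for one sign $\tau$ and one for the other. The average of the two totals is $2\cro(d(S))+2\nes(d(S))\le n(n-1)$.
\end{proof}

Next we combine the functions $\Om_d$ into one. Let $\xi_n$ be the sum of all $n$-diagrams divided by $\om(\om+2)\cdots(\om+2n-2)$. Define a function of $2n$ independent variables with values in $\Bc_n$ by
\[
\Xi(y)=\prod_{1\le i<j\le 2n}\frac{y_i+y_j-\ep_{ij}}{y_i+y_j-1}\cdot\xi_n,
\]
with the lexicographic order of the factors. It is a partition function on a triangular lattice, of the kind considered for the six-vertex model in \cite{k}. For a diagram $d$, let $\zeta_d(y)$ be the product of the scalars $1-(y_a-y_b)^{-1}$ over the pairs $a<b$ with $w_d^{-1}(a)>w_d^{-1}(b)$.

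\begin{thm}\label{thm:univ}
For every diagram $d$ we have $\Om_d=\zeta_d\,\Xi$ on $L_d$. Consequently, $E_{TT'}$ is obtained from
\[
\frac{\vp(S)}{\ga(T')}\,\zeta_{d(S)}(y)\,\Xi(y),\qquad S=[T,T'],
\]
by setting $y_b=-y_a$ for the arcs $(a,b)$ of $d(S)$ and then evaluating $y_a=c_a$ consecutively, in increasing order of $a$.
\end{thm}

\begin{proof}
Abbreviate $\br_{ij}=\br_{ij}(y_i+y_j)$. For an ordered list $I$ of indices, let $\Theta_I$ be the product of the $\br_{ij}$, taken lexicographically with respect to the order of $I$. The relation $\br_{ir}\br_{jr}\,\rho_{ij}(y_i-y_j)=\rho_{ij}(y_i-y_j)\,\br_{jr}\br_{ir}$ holds for distinct $i,j,r$; see \cite[Sec.~3]{im}. For adjacent entries $i,j$ of a list it implies
\begin{equation}\label{theta}
\rho_{ij}(y_i-y_j)\,\Theta_{\dots ji\dots}=\Theta_{\dots ij\dots}\,\rho_{ij}(y_i-y_j).
\end{equation}
Since $\xi_n$ is fixed by $\Sym_{2n}$, we obtain
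\[
R_i(y_i-y_{i+1})\,\Xi(s_iy)=\Big(1-\frac1{y_i-y_{i+1}}\Big)\,\Xi(y).
\]
By \eqref{omd}, it is now enough to show that $\Xi=d_0$ on $L_{d_0}$. This follows by induction from
\begin{equation}\label{rec}
\Xi(y)\big|_{y_1+y_2=0}=\io_1\,\Xi(y_3,\dots,y_{2n}).
\end{equation}

To prove \eqref{rec}, write $l=2n$ and let $y_1=-y_2$. The first factor of $\Xi$ becomes $\ep_{12}$. Using $\ep_{12}\ep_{1r}=\ep_{12}s_{2r}$ and then \eqref{theta}, we get
\begin{align*}
\ep_{12}\,\br_{13}\cdots\br_{1l}\,\Theta_{23\dots l}\,\xi_n
&=\ep_{12}\,\rho_{2l}(y_l-y_2)\cdots\rho_{23}(y_3-y_2)\,\Theta_{23\dots l}\,\xi_n\\
&=\prod_{r\ge3}\Big(1-\frac1{y_1+y_r}\Big)\,\ep_{12}\,\Theta_{3\dots l2}\,\xi_n .
\end{align*}
Here $\ep_{12}\Theta_{3\dots l2}=\Theta_{3\dots l}\,\ep_{12}\,\br_{23}\cdots\br_{2l}$. By the relation $\ep_{12}\ep_{2r}=\ep_{12}s_{1r}$, the last factors contribute the scalars $1-(y_2+y_r)^{-1}$. All these scalars cancel against the normalization of the corresponding factors of $\Xi$. Since $\ep_{12}\,\xi_n=\io_1\xi_{n-1}$, this proves \eqref{rec}. The second statement follows from Corollary~\ref{cor:consec}.
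\end{proof}

\section{Tensor representations}\label{sec:ten}

Let $G$ be ${\rm O}_N$, or ${\rm Sp}_N$ with $N$ even, and specialize $\om$ to $N$ or $-N$, respectively. The algebra $\Bc_n(\pm N)$ acts on $(\CC^N)^{\otimes n}$ and commutes with $G$. Call $\la$ \emph{permissible} if $\la'_1+\la'_2\le N$ in the orthogonal case, and if $2\la_1\le N$ in the symplectic case. A tableau is permissible if all its diagrams are.

We use the following classical facts; see \cite{ek}, \cite{w} and \cite{weyl}. The permissible diagrams label the irreducible representations of $G$. The multiplicity of a representation in $(\CC^N)^{\otimes n}$ is the number of permissible tableaux of length $n$ and of the corresponding shape $\la$. Its dimension is, up to sign, the value of $P(\la)/H(\la)$ at $\om=\pm N$. The trace of $b\in\Bc_n(\pm N)$ on the tensor space is $(\pm1)^n\tr b$.

\begin{thm}\label{thm:ten}
Let $N$ and $n$ be arbitrary. If $T$ and $T'$ are permissible, then the coefficients of $E_{TT'}$ are regular at $\om=\pm N$. The images of these elements form a complete system of matrix units of $\End_G(\CC^N)^{\otimes n}$.
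\end{thm}

\begin{proof}
The constant $\ga(T')$ is regular and nonzero at $\om=\pm N$. Apply Theorem~\ref{thm:nolim} with $\tau=-1$. The remaining denominators which depend on $\om$ are $\om-1+\si(\al)+\si(\be)$, where $\al$ is a box being removed from a permissible diagram $\la$ and $\be$ is another box of $\la$.

In the symplectic case they are negative, since $\si\le N/2-1$ for every box. In the orthogonal case, suppose first that one of the two boxes is outside the first column. Then
\[
\si(\al)+\si(\be)\ge(1-\la'_1)+(2-\la'_2)\ge3-N,
\]
and the denominator is positive.

It remains to treat $\al$ in the first column, so that $m=\la'_1$. Then
\[
Z_{\la\mu}=R_k(\om-1+\si_{k-1}+\si)\cdots R_{m+1}(\om-1+\si_m+\si)\,Y_m\big(c(\al)\big),
\]
and the factors $R_k,\dots,R_{m+1}$ are regular by the above. This operator is applied to a vector fixed by the idempotent of the standard tableau of shape $(1^{m-1})$. By \eqref{key} and \eqref{hook}, $Y_m(c(\al))$ acts on such a vector as $m\,A_m\io_m$, where $A_m$ is the idempotent of the standard tableau of shape $(1^m)$. But $A_m$ is the anti-symmetrizer of $\CC[\Sym_m]$, see \cite[Example~2.4]{imo}, and does not depend on $\om$. This proves regularity.

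The specialized elements satisfy the matrix unit relations, and by \eqref{trace} the images of the diagonal ones have nonzero traces. So the images are linearly independent. Their number is the sum of the squares of the multiplicities, which is the dimension of the centralizer.
\end{proof}

\section{Birman--Murakami--Wenzl algebra}\label{sec:bmw}

Now let $K=\CC(q,\nu)$ and $\delta=q-q^{-1}$. Let $\Bc_n$ denote the Birman--Murakami--Wenzl algebra in the conventions of \cite{imo:bmw}. Its generators $g_i$ satisfy the braid relations and
\[
g_i-g_i^{-1}=\delta\,(1-\ep_i),\qquad g_i\ep_i=\nu\ep_i,\qquad \ep_i\,g_j^{\pm1}\ep_i=\nu^{\mp1}\ep_i\quad(|i-j|=1).
\]
It is isomorphic to the Kauffman tangle algebra~\cite{mo}. So $\Bc_n$ is again a $\Bc_{2n}$-module, and $\io_p$, $\pi_p$, $\tr$ and $d_0$ are defined by arcs without crossings. The anti-automorphism $*$ which fixes the $g_i$ turns a tangle over, and $(g_iv)^*=g_{2n-i}v^*$.

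The Jucys--Murphy elements are $x_1=1$ and $x_{r+1}=g_rx_rg_r$. The contents are $c(\al)=q^{2\si(\al)}$ for an added box and $\nu^2/c(\al)$ for a removed one. The idempotents $E_T$ have the same spectral properties as before; see \cite{imo:bmw} and \cite{lr}. Set
\[
R_i(z)=g_i+\frac{\delta}{z^{-1}-1}+\frac{\delta\,\ep_i}{1-(q\nu z)^{-1}},\qquad f(z)=\frac{(z-q^2)(z-q^{-2})}{(z-1)^2}.
\]
These are the baxterized elements of \cite{imo:bmw} after the substitution $q\mapsto-q^{-1}$, which preserves the defining relations and permutes the $E_T$.

Define $\Om_d$ by \eqref{omd}, with the arguments $y_i/y_{i+1}$ in place of $y_i-y_{i+1}$. The equations of $L_d$ and $L_S$ become $y_ay_b=\nu^2$ and $y_{a'}=q^2y_a$, and \eqref{line} becomes the curve $y_a=c(\al)\,t^{\,i}$ with $t\to1$. In \eqref{phi} use the factors $f(c(\al)/c(\al'))$, and put
\[
H(\la)=\prod_{\al\in\la}q^{-\si(\al)}\,\frac{q^{h(\al)}-q^{-h(\al)}}{\delta},\qquad
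\eta(S)=\prod_{\text{arcs}}\frac{q^{4\si(\al)+1}-\nu}{q^{2\si(\al)+1}-\nu},
\]
where $h(\al)$ is the hook length. Define $P(\la)$ by \eqref{trace} and $\ga(T)$ by \eqref{const}. The trace of $E_T$ is the nonzero quantum dimension of its shape, given by Wenzl's product formula \cite{w:bcd}; see also \cite{bb}.

\begin{thm}\label{thm:bmw}
With these definitions, Theorem~\ref{thm:main} (without the reference to $\theta$) and Corollary~\ref{cor:consec} hold for the Birman--Murakami--Wenzl algebra.
\end{thm}

\begin{proof}
The arguments of Sec.~\ref{sec:fus} carry over with $-y$ replaced by $\nu^2/y$ and differences replaced by ratios. We verify the identities on which they rest.

(a) The multiplicative form of \eqref{ybe} holds, and $e_i=R_i(q^{-2})/(q+q^{-1})$ is an idempotent \cite[Secs.~2, 3]{imo:bmw}. The poles of $R_i(z)$ are $z=1$, where the residue is a scalar, and $z=(q\nu)^{-1}$, which is never a ratio of contents. Hence $R_{i+1}(q^2z)R_i(z)e_{i+1}$ is regular at $z=1$ and is fixed by left multiplication by $e_i$.

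(b) On $\Bc_2$ the generators $g_1$ and $g_3$ act as left and right multiplication by $g_1$. These agree because $\Bc_2$ is commutative. This gives Lemma~\ref{lem:exch}, and with it \eqref{mirror} and \eqref{insert}.

(c) The relation $\pi_{p+1}\io_p=1$ and the first and last relations in \eqref{cupx} hold by isotopy. The element $x_ix_{i+1}$ commutes with $g_i$ and satisfies $x_ix_{i+1}\ep_i=\nu^2\ep_i$, so that $x_px_{p+1}\io_p=\nu^2\io_p$. For admissible $i$ and $v$ fixed by $E_{s_iS}$ we get $\ep_iv=0$ and $x_ig_iv=g_i^{-1}x_{i+1}v=c_i(g_i-\delta)v$. Therefore $x_i$ acts on $R_i(c_i/c_{i+1})v$ as $c_i$, which replaces \eqref{swap}.

(d) From $g_{p+1}\io_p=g_p^{-1}\io_{p+1}$ and the last two relations in \eqref{cup} we obtain $R_{p+1}(z)\,\io_p=R_p\big((q\nu z)^{-1}\big)\,\io_{p+1}$. Thus \eqref{Yrho} becomes
\[
Y_p(u)=R_{p-1}\Big(\frac{y_{p-1}}u\Big)\cdots R_1\Big(\frac{y_1}u\Big)\,R_1\Big(\frac{\nu}{q\,y_1u}\Big)\cdots R_{p-1}\Big(\frac{\nu}{q\,y_{p-1}u}\Big)\,\io_p .
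\]
After applying $*$ and the substitution $q\mapsto-q^{-1}$, Lemma~1 of \cite{imo:bmw} states that, under the hypotheses of \eqref{key},
\[
Y_p(u)\,v=(u-1)\prod_{i=1}^{p-1}f(u/c_i)\;\frac{q\,u\,x_p-\nu}{q\,u-\nu}\;\frac1{u-x_p}\,\io_pv .
\]

(e) The function $(u-1)\prod_{\be\in\mu}f(u/c(\be))$ again equals \eqref{hook}. We have
\[
c(\al)-c(\be)=q^{\si(\al)+\si(\be)}\big(q^{\si(\al)-\si(\be)}-q^{\si(\be)-\si(\al)}\big),
\]
and the sums of $\si(\be)$ over the addable and over the removable boxes of $\mu$ are equal. The same cancellation of hook lengths as before therefore shows that the derivative at $c(\al)$ is $H(\la)/H(\mu)$. Together with (d), this gives \eqref{peak}.

The remaining steps use only these relations, the combinatorics of closed walks and \eqref{trace}.
\end{proof}

\end{document}
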